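\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs,enumerate,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\hn}{\mathcal{H}}
\newcommand{\mba}{{\overline{M}}}
\newcommand{\adh}[1]{\overline{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bou}{\mathbf{B}}

\title[Density of Neumann regular functions]{A short proof of the density of Neumann regular functions on subanalytic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G. Valette characterized, for $p$ small and for $p$ large, the bounded subanalytic manifolds $M\subset\R^n$ whose Neumann regular functions are dense in $W^{1,p}(M)$. We derive both characterizations from one elementary fact: the identity of $\R^n$ is a uniform limit of uniformly Lipschitz mappings that agree with the closest point retraction near the smooth part of the boundary. It follows that, for every finite $p$, each Lipschitz function is a limit of Neumann regular ones. We also give short proofs of the required density theorems for Lipschitz functions, so that no result on Sobolev spaces of subanalytic manifolds is assumed.
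\end{abstract}
\maketitle

\section{Introduction}

Subanalytic manifolds have a good theory of traces and of smooth approximation, even in the presence of cusps \cite{trace,lprime}. For weak formulations of boundary value problems, one would like the approximating functions to have zero normal derivative as well. Droniou \cite{droniou} showed that this can be achieved on smooth domains and on Lipschitz polyhedral domains, but not on every Lipschitz domain. G. Valette \cite{neumann} then settled the case of a bounded subanalytic $\cc^\infty$ submanifold $M$ of $\R^n$, of dimension $m$, for small and for large exponents. The simplest consequence of his results is the following.

\begin{cor}\label{cor_2}
Let $1\le p\le 2$. The Neumann regular elements of $\cc^\infty(\mba)$ form a dense subspace of $W^{1,p}(M)$ exactly when $M$ is connected at $\hn^{m-1}$-almost every point of $\mba\setminus M$.
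\end{cor}

There are two main theorems in \cite{neumann}. The first allows $p$ to go up to the codimension of the singularities and includes mixed boundary conditions. The second concerns $p$ large. We prove both in full, as Theorems \ref{thm_small} and \ref{thm_large}.

In \cite{neumann} they have separate proofs. For $p$ large, one builds Lipschitz tubular neighborhoods of the singular strata, then Neumann regular partitions of unity, and finally corrects the function by induction on the strata. At each step, the error is absorbed by a theorem of \cite{trace} on the kernel of the trace operator of a stratum. For $p$ small, a theorem of \cite{lprime} on functions of trace zero plays this role.

We modify the identity mapping of $\R^n$ instead of the function. Let $\Gamma$ be the smooth part of the boundary. A single formula gives a mapping $\Phi_\ep$ that retracts a thin neighborhood of $\Gamma$ onto $\Gamma$, moves points by at most $\ep$, and has a Lipschitz constant {\it independent of $\ep$} (Lemma \ref{lem_phi}). If $f$ is smooth, then $f\circ\Phi_\ep$ is Neumann regular and tends to $f$ in $W^{1,p}(M)$ for every finite $p$. The cut-off of variable width in this formula is adapted from \cite[Lemma 4.4]{neumann}. What is new is to apply it globally to the identity and to let the width go to zero. The Neumann condition is then obtained without any stratification, induction, special partition of unity or trace theorem.

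This argument, given in section \ref{sect_neumann}, reduces both theorems to the density of Lipschitz functions. That density is known \cite{trace,lprime}, and \cite{neumann} quotes stronger forms of it. A reader who grants it may go from the definitions straight to section \ref{sect_neumann}. So as to leave no part of the work in a citation, we prove it in section \ref{sect_lip}, from classical analysis and general theorems of subanalytic geometry. These proofs avoid the Lipschitz conic structure theorem and the local integral estimates on which \cite{trace,lprime} rest.

\section{Notations and conventions}

We fix a bounded subanalytic $\cc^\infty$ submanifold $M$ of $\R^n$ of dimension $m\ge1$, endowed with the Hausdorff measure $\hn^m$. The exponent $p$ always lies in $[1,\infty)$. Our terminology is that of \cite{neumann}.

\begin{itemize}
\item $\bou(x,r)$ is the open euclidean ball, $d(x,E)$ is the distance from $x$ to $E$, and $\delta E:=\adh E\setminus E$. The set $\delta E$ is compact when $E$ is a bounded submanifold.
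\item $W^{1,p}(M)$ consists of the $u\in L^p(M)$ whose distributional gradient is $L^p$.
\item $\cc^\infty(E)$ consists of the functions that extend smoothly to a neighborhood of $E$ in $\R^n$.
\item $\cc^{0,1}(\mba)$ consists of the functions that are Lipschitz for the euclidean distance. Such a function has a Lipschitz extension to $\R^n$. If it vanishes near a compact set $F\subset\mba$, then so does the extension after multiplication by a suitable cut-off function.
\item $\xi\lesssim\zeta$ means that $\xi\le C\zeta$ for some constant $C$.
\item $\psi:\R\to[0,1]$ is a $\cc^\infty$ function equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$.
\end{itemize}

\subsection{Subanalytic sets.}\label{sect_sub}
``Definable'' means globally subanalytic; see \cite{bm,livre}. Section \ref{sect_lip} uses the following geometric facts.

\begin{enumerate}[(a)]
\item\label{conic} {\it Topological conic structure} \cite{livre}. If $x\in\delta M$ and $r>0$ is small, then $\bou(x,r)\cap M$ has finitely many connected components, and $x$ lies in the closure of each.

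\item\label{vol} {\it Volume bound} \cite{kr,yc}. If $X$ is definable and $\dim X\le k$, then $\hn^k(X\cap\bou(x,r))\lesssim r^k$, uniformly in $x$ and $r$. In particular, $M$ has finite volume.

\item\label{loj} {\it \L ojasiewicz's inequality} \cite{bm}. If $f$ and $g$ are continuous definable functions on a compact set and $g^{-1}(0)\subset f^{-1}(0)$, then $|f|^\nu\lesssim|g|$ for some $\nu>0$.

\item\label{tri} {\it $\cc^1$ triangulation} (\cite{cp}, see also \cite{os,paw}). There are a finite simplicial complex $K$ in $\R^n$ and a homeomorphism $h:|K|\to\mba$ which extends to a definable $\cc^1$ mapping near $|K|$ and is a $\cc^1$ embedding on every open simplex, such that $h^{-1}(M)$ is a union of open simplices.

\item\label{triv} {\it Local bi-Lipschitz triviality} (\cite{pa}, \cite[Corollary 3.2.17]{livre}; see \cite{trace} for this form). There are compact sets
$$\emptyset=X_{-1}\subset X_0\subset\dots\subset X_m=\mba,$$
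namely the skeleta of a stratification, with the following property. Each point of $X_k\setminus X_{k-1}$ has an open neighborhood $V$ in $\mba$ such that $(V,\,V\cap M,\,V\cap X_k)$ is bi-Lipschitz homeomorphic to $(B\times N,\,B\times N',\,B\times\{z\})$. Here $B$ is an open ball of $\R^k$, $z\in N\subset\R^n$, and $N'\subset N$ is a $\cc^\infty$ submanifold of $\R^n$.
\end{enumerate}

The manifold $M$ is {\bf connected at} $x\in\delta M$ when $\bou(x,r)\cap M$ is connected for all small $r>0$. It is {\bf connected along} a set when this holds at each point of the set, and {\bf normal} when it holds on the whole of $\delta M$.

Let $\pa M$ be the set of points of $\delta M$ having an open neighborhood $U$ in $\R^n$ such that every component of $U\cap M$ is the interior of a Lipschitz manifold with boundary $U\cap\delta M$. Near such a point, $M$ is thus a finite disjoint union of {\bf sheets}, each of which, together with its boundary, is bi-Lipschitz homeomorphic to a half-ball. The number of sheets is locally constant on $\pa M$, and it equals $1$ precisely where $M$ is connected. Each sheet has its classical trace operator. For $Z$ open in $\pa M$, we write $W^{1,p}(M,Z)$ for the space of those $u\in W^{1,p}(M)$ whose traces from all the sheets vanish on $Z$.

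Finally, $\Gamma$ is the set of points near which $\pa M$ is a $\cc^\infty$ submanifold, necessarily of dimension $m-1$. It is open in $\delta M$, so that $\delta\Gamma\subset\delta M\setminus\Gamma$. It is definable and $\dim(\delta M\setminus\Gamma)\le m-2$ (see \cite{lprime,livre}).

\subsection{Weak convergence.}
We shall twice use Mazur's theorem in the following form.

\begin{lem}\label{lem_mazur}
Let $1<q<\infty$ and $p\le q$. If a bounded sequence of $W^{1,q}(M)$ tends to $f$ in $L^q(M)$, then $f$ is a limit in $W^{1,p}(M)$ of finite convex combinations of its terms.
\end{lem}
\begin{proof}
By reflexivity, a subsequence converges weakly in $W^{1,q}(M)$, necessarily to $f$. Mazur's theorem gives convex combinations tending to $f$ in $W^{1,q}(M)$, hence in $W^{1,p}(M)$, as $M$ has finite volume.
\end{proof}

\section{Density of Lipschitz functions}\label{sect_lip}

The two theorems of this section are essentially contained in \cite{lprime} and \cite{trace} respectively. As in \cite{trace,neumann}, connectedness is shown to be necessary by means of a bump function. Suppose that $M$ is not connected at $x\in\delta M$, and take $r>0$ small with $\bou(x,r)\cap M$ disconnected. Put $u_x(y):=\psi(2|y-x|/r)$ on one component of this set, and $u_x:=0$ on the rest of $M$. Then $u_x\in W^{1,p}(M)$ for every $p$. Near $x$, this function takes only the values $0$ and $1$, and by (\ref{conic}) it takes both arbitrarily close to $x$.

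\begin{thm}\label{thm_lip_small}
Let $Z$ be a definable open subset of $\pa M$, and let $A\subset\delta M$ be a definable set of dimension at most $m-2$ that contains $\delta M\setminus\Gamma$ and $\delta Z$. Denote by $F$ the compact set $Z\cup\adh A$, and let $p\le m-\dim A$. The elements of $\cc^{0,1}(\mba)$ that vanish near $F$ are dense in $W^{1,p}(M,Z)$ if and only if $M$ is connected along $\Gamma\setminus F$.
\end{thm}

\begin{proof}
If $M$ is not connected at $x\in\Gamma\setminus F$, then $u_x\in W^{1,p}(M,Z)$ for $r$ small, and its trace near $x$ is $1$ from one sheet and $0$ from another. A Lipschitz function has the same trace from all sheets. By continuity of the traces, $u_x$ is not a limit of such functions.

Assume now that $M$ is connected along $\Gamma\setminus F$, and let $u\in W^{1,p}(M,Z)$. By truncation, we may suppose that $u$ is bounded.

If $A\neq\emptyset$, we first cut $u$ off near $\adh A$ by the classical capacity argument (cf. \cite[section 4.7]{eg}). Put $a:=\dim A$ and $q:=m-a\ge2$. By (\ref{vol}), $\hn^a(\adh A)<\infty$. Hence, for each $\ep>0$, we can cover $\adh A$ by finitely many balls $\bou(x_i,r_i)$ with $r_i<\ep$ and $\sum r_i^a\lesssim1$, uniformly in $\ep$. The Lipschitz function $\chi_\ep(x):=\max_i\psi(|x-x_i|/2r_i)$ equals $1$ near $\adh A$, and (\ref{vol}) gives
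$$\int_M\chi_\ep^q\lesssim\sum r_i^m\lesssim\ep^q,\qquad \int_M|\nabla\chi_\ep|^q\lesssim\sum r_i^{m-q}\lesssim1.$$
Lemma \ref{lem_mazur} provides Lipschitz functions $\theta_j:\mba\to[0,1]$, each equal to $1$ near $\adh A$, that tend to $0$ in $W^{1,p}(M)$ and, after extraction, almost everywhere. As $u$ is bounded, $(1-\theta_j)u\to u$ in $W^{1,p}(M,Z)$. We may thus suppose that $u$ vanishes near $\adh A$.

A smooth partition of unity now reduces us to the case where $u$ is supported in a small neighborhood of a point $x\in\mba\setminus\adh A\subset M\cup Z\cup(\Gamma\setminus F)$. There, the classical density theorems for $\R^m$ and for a half-space apply. If $x\in M$, or if $x\in Z$ (so that $u$ has trace zero from every sheet), then $u$ is a limit of Lipschitz functions with compact support in $M$. If $x\in\Gamma\setminus F$, there is only one sheet, and $u$ is a limit of Lipschitz functions on $\mba$ supported near $x$, hence away from $F$.
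\end{proof}

\begin{thm}\label{thm_lip_large}
There is $p_0$ such that, for every $p>p_0$, the space $\cc^{0,1}(\mba)$ is dense in $W^{1,p}(M)$ if and only if $M$ is normal.
\end{thm}

We need two lemmas. The first is a weak form of the Morrey embedding of \cite[Corollary 6.3]{lprime}. We obtain it by a change of variables, a method that goes back at least to \cite{gg}.

\begin{lem}\label{lem_morrey}
There is $p_0\ge m$ such that, for each $p>p_0$, we have $\sup_M|u|\lesssim\|u\|_{W^{1,p}(M)}$ for $u\in W^{1,p}(M)$, and every such $u$ has a limit at each point of $\delta M$ at which $M$ is connected.
\end{lem}

\begin{proof}
As $p>m$, we may take $u$ continuous on $M$. Let $h$ be as in (\ref{tri}), and let $\Delta$ range over the open $m$-simplices of $K$. The sets $h(\Delta)$ are open in $M$, and their closures $h(\adh\Delta)$ cover $\mba$. The jacobian $J$ of $h_{|\Delta}$ is definable, continuous on $\adh\Delta$, and positive on $\Delta$. By (\ref{loj}), there is $\nu>0$ such that $d(\cdot,\delta\Delta)^\nu\lesssim J$ on each $\Delta$. Thus $J^{-s}$ is integrable for $0<s<1/\nu$.

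Set $q:=m+1$ and $p_0:=q(\nu+1)$. For $p>p_0$ and $g\in L^p(M)$, H\"older's inequality gives
$$\int_\Delta|g\circ h|^q\le\Big(\int_\Delta|g\circ h|^pJ\Big)^{\frac qp}\Big(\int_\Delta J^{-\frac q{p-q}}\Big)^{1-\frac qp}\lesssim\|g\|_{L^p(M)}^q.$$
Take $g=u$ and $g=|\nabla u|$. Since $Dh$ is bounded, we get $\|u\circ h\|_{W^{1,q}(\Delta)}\lesssim\|u\|_{W^{1,p}(M)}$. Morrey's theorem on the simplex $\Delta$ then yields the bound on $\sup|u|$, and shows that $u\circ h$ extends continuously from $\Delta$ to $\adh\Delta$.

As $h$ is a homeomorphism, $u$ extends continuously from $h(\Delta)$ to $h(\adh\Delta)$, for each of the finitely many $\Delta$. Hence the set $\bigcap_{r>0}\adh{u(\bou(x,r)\cap M)}$ of limit values of $u$ at $x\in\delta M$ is finite. If $M$ is connected at $x$, this set is also a decreasing intersection of nonempty compact intervals, so it is a single point.
\end{proof}

The second lemma holds for all $p$. The idea of mollifying along the strata comes from \cite{trace}. Because our functions are continuous, a truncation replaces the estimates used there.

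\begin{lem}\label{lem_cont}
Every $u\in W^{1,p}(M)$ that extends continuously to $\mba$ belongs to the closure $E$ of $\cc^{0,1}(\mba)$ in $W^{1,p}(M)$.
\end{lem}

\begin{proof}
Let $X_k$ be as in (\ref{triv}). We show by decreasing induction on $k$ that every such $u$ vanishing on $X_k$ lies in $E$. This is trivial for $k=m$, and for $k=-1$ it is the lemma. Assume it for some $k\ge0$, and let $u$ vanish on $X_{k-1}$.

The continuous functions $\operatorname{sign}(u)\max(|u|-\tau,0)$ vanish near $X_{k-1}$ and tend to $u$ in $W^{1,p}(M)$ as $\tau\to0^+$. Using a partition of unity, we may therefore suppose that $u$ has compact support either in $\mba\setminus X_k$ or in a neighborhood $V\simeq B\times N$, as in (\ref{triv}), of a point of $X_k\setminus X_{k-1}$. In the first case, $u\in E$ by induction.

In the second case, let $u_\ep$ be the mollification of $u$ in the variable of $B$ (if $k=0$, put $u_\ep:=u$). For $\ep$ small, $u_\ep$ is continuous with compact support in $V$, and we extend it by $0$. Mollification commutes with the gradient of $B\times N'$, so $u_\ep\to u$ in $W^{1,p}(M)$. On $B\times\{z\}$ the function $u_\ep$ is smooth and compactly supported. Its restriction to $X_k$ is thus Lipschitz, and extends to some $f\in\cc^{0,1}(\mba)$. By induction $u_\ep-f\in E$. Hence $u_\ep\in E$, and $u\in E$.
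\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lip_large}]
Take $p_0$ from Lemma \ref{lem_morrey}. If $M$ is normal, every $u\in W^{1,p}(M)$ extends continuously to $\mba$, and Lemma \ref{lem_cont} applies. If $M$ is not connected at some $x$, then $u_x$ has no limit at $x$. It is therefore not a uniform limit of Lipschitz functions nor, by Lemma \ref{lem_morrey}, a limit of them in $W^{1,p}(M)$.
\end{proof}

\section{Density of Neumann regular functions}\label{sect_neumann}

A function $v$ on $\mba$ is {\bf Neumann regular} if, at each $x\in\Gamma$, it is $\cc^\infty$ and satisfies $\nabla v(x)\cdot\mathbf n=0$ for all $\mathbf n\in\R^n$ orthogonal to $T_x\Gamma$. Let $\pi$ be the closest point retraction onto $\Gamma$. It is defined and smooth on a neighborhood of $\Gamma$, and for $x\in\Gamma$ its derivative $D_x\pi$ is the orthogonal projection onto $T_x\Gamma$. Consequently, {\it a function that equals $g\circ\pi$ near $\Gamma$, with $g$ smooth, is Neumann regular}.

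\begin{lem}\label{lem_phi}
There is a constant $L$ such that, for each $\ep\in(0,1]$, there is an $L$-Lipschitz mapping $\Phi_\ep:\R^n\to\R^n$ which is $\cc^\infty$ outside $\delta\Gamma$, equals $\pi$ near $\Gamma$, and satisfies $|\Phi_\ep(x)-x|\le\ep$ for all $x$.
\end{lem}

\begin{proof}
We may assume $\Gamma\ne\emptyset$. Let $U$ be an open neighborhood of $\Gamma$ on which $\pi$ is smooth and $|D\pi-\mathrm{Id}|\le2$. Choose a $\cc^\infty$ function $\sigma:\R^n\to[0,1]$ with $\{\sigma>0\}=U$ and $|\nabla\sigma|\le1$, for instance a series of bump functions with small enough coefficients. Write $d:=d(\cdot,\Gamma)$, put $t:=d/(\ep\sigma)$ on $U$, and define
\begin{equation}\label{eq_phi}
\Phi_\ep(x):=x+w(x),\qquad w(x):=\begin{cases}\psi(t(x))\,(\pi(x)-x)&\text{if }x\in U,\\ 0&\text{if }x\notin U.\end{cases}
\end{equation}
Near $\Gamma$ we have $t<\frac12$, so $\Phi_\ep=\pi$. Since $|\pi(x)-x|=d(x)$ on $U$ and $\psi(t)=0$ for $t\ge1$, we have $|w|\le\ep\sigma\le\ep$ on $\R^n$.

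The function $d$ is smooth on $U\setminus\Gamma$, so $w$ is smooth on $U$. Moreover, $w=0$ on the open set $\{d>\ep\sigma\}$. A point outside these two open sets satisfies $\sigma=d=0$, and hence belongs to $\delta\Gamma$.

It remains to bound the derivative. On $U\setminus\Gamma$ we have $d\,\nabla t=t\,\nabla d-\ep t^2\,\nabla\sigma$, a vector of norm at most $2$ wherever $t\le1$. As $\psi'(t)=0$ unless $\frac12<t<1$, we obtain on $U$
$$|Dw|\le2+2\sup|\psi'|.$$
At a point $x\notin U$, the smooth function $\sigma$ attains its minimum $0$, so $|w(y)|\le\sigma(y)=o(|y-x|)$, that is, $D_xw=0$. Thus $w$ is differentiable everywhere, and the mean value inequality gives the result with $L:=3+2\sup|\psi'|$.
\end{proof}

\begin{pro}\label{pro_main}
Let $f\in\cc^{0,1}(\mba)$ vanish near a compact, possibly empty, set $F\subset\mba$. For every $p$, the function $f$ is a limit in $W^{1,p}(M)$ of Neumann regular functions that are Lipschitz on $\R^n$, $\cc^\infty$ outside $\delta\Gamma$, and zero on a neighborhood of $F$ in $\R^n$.
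\end{pro}

\begin{proof}
Extend $f$ to a Lipschitz function on $\R^n$ vanishing near $F$. Let $\eta_\ep\ge0$ be a mollifier on $\R^n$ supported in $\bou(0,\ep)$, and set
$$f_\ep:=(f*\eta_\ep)\circ\Phi_\ep.$$
By Lemma \ref{lem_phi}, $f_\ep$ is smooth outside $\delta\Gamma$, Neumann regular, and Lipschitz with a constant independent of $\ep$. Since $f_\ep(x)$ is an average of values of $f$ on $\bou(x,2\ep)$, these functions tend to $f$ uniformly, and they vanish near $F$ for $\ep$ small. Convex combinations preserve the required properties, so Lemma \ref{lem_mazur}, with $q=p+1$, ends the proof.
\end{proof}

\subsection{The case $p$ small.}
The following is \cite[Theorem 4.1]{neumann}.

\begin{thm}\label{thm_small}
Let $Z$ be a definable open subset of $\pa M$, let $A\subset\delta M$ be a definable set of dimension at most $m-2$ that contains $\delta M\setminus\Gamma$ and $\delta Z$, and let $1\le p\le m-\dim A$. The Neumann regular elements of $\cc^\infty(\mba)$ that vanish near $Z\cup\adh A$ are dense in $W^{1,p}(M,Z)$ if and only if $M$ is connected along $\Gamma\setminus(Z\cup\adh A)$.
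\end{thm}

\begin{proof}
The set $F:=Z\cup\adh A$ contains $\delta\Gamma$, so the approximations given by Proposition \ref{pro_main} are $\cc^\infty$ on all of $\R^n$. The space under consideration therefore has the same closure as the space of Lipschitz functions vanishing near $F$. Apply Theorem \ref{thm_lip_small}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_2}]
Take $Z=\emptyset$ and $A=\delta M\setminus\Gamma$, which is closed and $\hn^{m-1}$-negligible. The points of $\Gamma$ at which $M$ is not connected form an open subset of $\Gamma$, and such a set is $\hn^{m-1}$-negligible only when it is empty.
\end{proof}

\subsection{The case $p$ large.}
The following is \cite[Theorem 4.3]{neumann}.

\begin{thm}\label{thm_large}
There is $p_0$ such that, for every $p>p_0$, the Neumann regular elements of $\cc^{0,1}(\mba)\cap\cc^\infty(M\cup\Gamma)$ are dense in $W^{1,p}(M)$ if and only if $M$ is normal.
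\end{thm}

\begin{proof}
The compact set $\delta\Gamma$ does not meet $M\cup\Gamma$. By Proposition \ref{pro_main} with $F=\emptyset$, the space under consideration thus has the same closure as $\cc^{0,1}(\mba)$. Apply Theorem \ref{thm_lip_large}.
\end{proof}

\begin{rem}
\begin{enumerate}
\item Proposition \ref{pro_main} involves neither a connectedness assumption nor a restriction on $p$. For intermediate exponents, density can fail on a normal manifold \cite[Example 3.2]{neumann}. The space of Theorem \ref{thm_large} is nevertheless dense whenever $\cc^{0,1}(\mba)$ is.

\item For $f\in\cc^\infty(\R^n)$, no mollification or convex combination is needed. The functions $f\circ\Phi_\ep$ are uniformly Lipschitz on $\mba$ and, by (\ref{eq_phi}), equal $f$ where $d(\cdot,\Gamma)>\ep$. They tend to $f$ in $W^{1,p}(M)$ by dominated convergence.

\item The Neumann regular partitions of unity of \cite[Proposition 4.5]{neumann} were not used, but they also follow from Lemma \ref{lem_phi}. Given finitely many open sets $V_i$ of $\R^n$ covering $\mba$, take smooth functions $\varphi_i\ge0$, compactly supported in $V_i$, whose sum is $1$ near $\mba$. For $\ep$ small, the functions $\varphi_i\circ\Phi_\ep$ form a partition of unity on $\mba$ subordinate to the $V_i$. They are Lipschitz, smooth on $M\cup\Gamma$, and Neumann regular.
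\end{enumerate}
\end{rem}

\end{document}
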